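# Topology-Hiding Computation on All Graphs against Adaptive Corruptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In topology-hiding computation, parties who know only their own neighbors in a network compute a function of their inputs without revealing the rest of the network. This is known to be possible on all connected graphs when the corrupted parties are fixed in advance. Whether it remains possible against an adaptive adversary has been open. We show that it does. Under the decisional Diffie–Hellman (DDH) assumption, every polynomial-time function has a polynomial-time topology-hiding protocol on all connected graphs that is secure against a semi-honest adversary who adaptively corrupts any number of parties. The protocol needs no erasures and no trusted setup. The main step is a protocol for the OR function, and hence for anonymous broadcast. In it, the complete states of all the parties can be simulated together, each state being produced separately from independent seeds placed on the incident edges.

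## I. Introduction

We study secure computation over a network whose graph is itself secret. Each party sits at a vertex of a connected graph, knows the labels of its neighbors, and can talk only to them. The parties are to compute a function of their inputs. A coalition should learn nothing about the inputs or the graph beyond what follows from its own inputs, outputs and neighborhoods.

The adversary is *semi-honest*, so corrupted parties keep following the protocol. It is also *adaptive*: it chooses whom to corrupt next after examining the parties corrupted so far. This is natural in a hidden network, since each corruption reveals new neighbors to attack. We do not assume that data can be erased, so a corruption exposes every coin that the party has tossed.

Adaptivity creates a particular difficulty here. A simulator must produce the messages seen in two corrupted regions without knowing how the regions are connected. The adversary may then corrupt the parties between them. The simulator must now give those parties coins that turn the messages already shown on one side into the messages already shown on the other.

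### A. Related Works

Moran, Orlov and Richelson [1] defined topology-hiding computation in the computational setting and achieved it for bounded-degree graphs of logarithmic diameter. Hirt *et al.* [2] gave more efficient protocols. Akavia and Moran [3] handled cycles and trees by layering and rerandomizing encryption keys. Akavia, LaVigne and Moran [4] ran this mechanism along correlated random walks and obtained protocols for all graphs from DDH or quadratic residuosity. Their work is the closest to ours. It treats static adversaries and leaves the adaptive case open.

Later work addressed fail-stop adversaries at the price of some leakage [5], [6], efficiency [7], weaker assumptions [8]–[10], and information-theoretic security on restricted classes of graphs [8], [11], [12]. Adaptive corruptions are considered in [11] under a different, distributional notion, for a particular distribution of graphs. To the best of our knowledge, every earlier security proof for arbitrary graphs in the plain model fixes the corrupted set in advance.

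When the network is public, adaptive security without erasures is obtained from *non-committing encryption* [13]. Beaver [14] and Damgård and Nielsen [15] construct it from pairs of public keys, one of which is sampled without its secret key. Their simulators later present well-formed objects as obliviously sampled ones. Choi *et al.* [16] extended this approach, and Canetti *et al.* [17] treated general computation with any number of adaptive corruptions.

### B. Contributions and Organization of the Paper

We give an adaptively secure topology-hiding protocol for OR on all connected graphs (Theorem 2). It yields broadcast that also hides the sender and the number of parties (Corollary 3), and then the computation of arbitrary functions (Theorem 10).

The correlated walks and key layers come from [3], [4], and the pair of keys from [14], [15]. We also use the standard device of raising an ElGamal ciphertext to a random power. What is new is a way of combining them so that any two independently simulated edge transcripts can be joined by a party with correctly distributed coins. Two features make this work:

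1. A relay refreshes everything about a key–ciphertext triple except whether it is a Diffie–Hellman triple.
2. A party with input 1 ends every walk that reaches it and sends out keys whose logarithms nobody knows. The simulator therefore never needs to know where a party lies on a walk relative to the parties with input 1.

Section II presents the model and reduces adaptive security to a statement with no adaptivity in it. Section III constructs and analyzes the protocol for OR. Section IV treats arbitrary functions, and Section V concludes.

## II. Preliminaries

### A. Model of Topology-Hiding Computation

Let $\lambda$ be the security parameter and let $n\le \mathrm{poly}(\lambda)$ be public. The network is a connected simple undirected graph $G=(V,E)$ with $V\subseteq[n]$ and $|V|\ge2$. Party $v$ knows $\lambda$, $n$, its label $v$, its set of neighbors $N(v)$, and its input $x_v$. Communication proceeds in synchronous rounds. As in [1], traffic between two uncorrupted parties is invisible to the adversary.

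The *state* $\mathrm{St}_v$ consists of $(v,N(v),x_v)$, all the coins of $v$, and all the messages that $v$ received. Indistinguishability is always with respect to nonuniform polynomial-time algorithms.

**Definition 1.** A polynomial-time protocol computes $f=(f_v)_v$ with *adaptive topology-hiding security* if there is a stateful probabilistic polynomial-time simulator $\mathcal S$ for which the following two experiments are indistinguishable. This must hold for every sequence of graphs $G$ and inputs $x$, and every adversary $\mathcal A$, who may know $G$ and $x$.

- *Real.* The protocol is run, and $\mathcal A$ receives the outputs of all parties. Then $\mathcal A$ names parties one at a time, receiving $\mathrm{St}_v$ whenever it names $v$.
- *Ideal.* $\mathcal A$ receives $f(x)$. Whenever it names $v$, the simulator is given $(v,N(v),x_v,f_v(x))$ and returns a state to $\mathcal A$. Apart from these tuples, $\mathcal S$ knows only $\lambda$ and $n$.

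There is no bound on the number of corruptions.

**Remark 1.** The definition covers corruptions made during the execution. A semi-honest adversary cannot affect the run, and the state of a party at any round is a part of its final state. Such an adversary can therefore be served from the final states, disclosed round by round.

### B. Edge-Local Simulation

We will prove a stronger property, related in spirit to the local simulatability of [9]. That notion simulates the separated pieces of a static coalition independently. The following one simulates every party separately, with all parties exposed.

**Definition 2.** Consider a function with a common output $y=y(x)$. A protocol for it is *edge-local* if there are an efficiently samplable seed distribution and a probabilistic polynomial-time algorithm $\mathsf{Loc}$, both depending only on $\lambda$ and $n$, such that the following hold for every sequence $(G,x)$.

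- **Correctness condition:** all parties output $y$, except with negligible probability.
- **Security condition:** draw an independent seed $\sigma_{uv}=\sigma_{vu}$ for each edge. For each $v$, using independent coins, put
$$\widetilde{\mathrm{St}}_v=\mathsf{Loc}\big(v,N(v),x_v,y,(\sigma_{uv})_{u\in N(v)}\big).$$
Then $(\widetilde{\mathrm{St}}_v)_{v\in V}$ is indistinguishable from $(\mathrm{St}_v)_{v\in V}$.

**Lemma 1.** *An edge-local protocol has adaptive topology-hiding security.*

*Proof.* When $v$ is corrupted, $\mathcal S$ draws and stores those seeds $\sigma_{uv}$, $u\in N(v)$, that it has not drawn yet, and runs $\mathsf{Loc}$. Since the seeds are independent, this is the same as sampling all of $(\widetilde{\mathrm{St}}_v)_v$ first and disclosing its entries on request.

By correctness, the outputs in the real experiment may be replaced by $y$ at negligible cost. A distinguisher that holds all the states can run $\mathcal A$ and answer its requests. Any remaining non-negligible advantage would therefore violate the security condition. ∎

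### C. The Assumption

Let $\mathbb G=\mathbb G_\lambda$ be a public group of prime order $q\ge2^\lambda$, with generator $g$ and efficient operations. Logarithms are to the base $g$, and $\leftarrow$ denotes uniform sampling.

**Assumption 1.** For $\eta,\gamma\leftarrow\mathbb Z_q$, the triple $(g^\eta,g^\gamma,g^{\eta\gamma})$ is indistinguishable from a uniform element of $\mathbb G^3$. Moreover, $\mathbb G$ has *invertible sampling*: a uniform element can be sampled efficiently, and correctly distributed coins for the sampler can be generated efficiently from the element alone, both up to negligible statistical error.

The second requirement holds for the squares modulo a safe prime. For that group, Assumption 1 is just DDH.

We regard the coins of a party as the list of its uniform samples. Thus a step $h\leftarrow\mathbb G$ records $h$, but not $\log h$. The Appendix justifies this convention at the level of random bits.

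## III. Adaptively Secure Topology-Hiding Broadcast

### A. The Main Theorem

**Theorem 2.** *Under Assumption 1, the function $y=\bigvee_{v\in V}x_v$ of input bits has an edge-local protocol on the class of all connected graphs with $V\subseteq[n]$. In particular, this protocol has adaptive topology-hiding security. It takes $O(\lambda n^3)$ rounds and sends $O(\lambda^2n^3)$ group elements over each edge.*

To broadcast a bit, the sender uses it as its input and all other parties use $0$. Longer messages are sent bit by bit with independent coins, and a hybrid argument preserves edge-locality. This gives the following corollary.

**Corollary 3.** *Under Assumption 1, broadcast on all connected graphs has adaptive topology-hiding security. The simulator is not told $|V|$, and it is not told the identity of the sender unless the sender is corrupted.*

Theorem 2 is proved in the next three subsections.

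### B. Protocol Construction

Put $T=2\lambda n^3+1$. A *slot* is a tuple $e=(u,v,j,k)$, where $(u,v)$ is an ordered pair of adjacent parties, $j\in[T]$ and $k\in[\lambda]$. Its *tail* is $u$ and its *head* is $v$. There are $M=2\lambda T|E|$ slots.

Each slot carries two messages. In round $j$, the tail sends two *keys* $h_{e,0},h_{e,1}\in\mathbb G$. In round $2T+1-j$, the head answers with two pairs $(c_{e,0},d_{e,0}),(c_{e,1},d_{e,1})\in\mathbb G^2$. This gives the costs stated in Theorem 2.

The messages are produced by five operations, each using fresh coins.

- $\mathsf{Query}(e)$, at the tail. Draw $a\leftarrow\{0,1\}$ and $\alpha\leftarrow\mathbb Z_q$. Put $h_{e,a}=g^\alpha$ and draw $h_{e,1-a}\leftarrow\mathbb G$. The query *succeeds* if the answer satisfies $d_{e,a}=c_{e,a}^{\alpha}$.
- $\mathsf{Dummy}(e)$, at the tail. Draw $h_{e,0},h_{e,1}\leftarrow\mathbb G$, and ignore the answer.
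- $\mathsf{Mark}(e)$, at the head. Draw $z\leftarrow\{0,1\}$ and $r\leftarrow\mathbb Z_q$. Put $(c_{e,z},d_{e,z})=(g^r,h_{e,z}^r)$, and draw the other pair uniformly from $\mathbb G^2$.
- $\mathsf{Blank}(e)$, at the head. Draw both pairs uniformly from $\mathbb G^2$.
- $\mathsf{Relay}(e,e')$, at the head of $e$, which is also the tail of $e'$. Draw $\pi\leftarrow\{0,1\}$. For each $b\in\{0,1\}$, draw $s_b,r_b\leftarrow\mathbb Z_q$ and $\rho_b\leftarrow\mathbb Z_q^*$, and write $b'=b\oplus\pi$. In the forward direction send
$$h_{e',b'}=h_{e,b}\,g^{s_b}.\tag{1}$$
When the answer on $e'$ arrives, answer on $e$ with
$$c_{e,b}=c_{e',b'}^{\rho_b}\,g^{r_b},\qquad d_{e,b}=\big(d_{e',b'}\,c_{e',b'}^{-s_b}\big)^{\rho_b}\,h_{e,b}^{r_b}.\tag{2}$$

**A party $v$ with $x_v=1$** applies $\mathsf{Dummy}$ to every slot with tail $v$ and $\mathsf{Mark}$ to every slot with head $v$. It outputs $1$.

**A party $v$ with $x_v=0$** proceeds as follows.

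1. It applies $\mathsf{Query}$ to every slot $(v,u,1,k)$.
2. For each $j<T$ and each $k$, it draws a uniform permutation $\varphi_{v,j,k}$ of $N(v)$. For every $u\in N(v)$, it applies $\mathsf{Relay}$ to the slots $(u,v,j,k)$ and $(v,\varphi_{v,j,k}(u),j+1,k)$.
3. It applies $\mathsf{Blank}$ to every slot $(u,v,T,k)$.
4. It outputs $1$ if and only if one of its queries succeeds.

Call the family $\varphi$ of all the permutations the *routing*. Every slot is handled by exactly one operation at its tail and one at its head. The relays therefore partition the slots into *chains* $e_1,\dots,e_L$. A chain begins with $\mathsf{Query}$ or $\mathsf{Dummy}$, continues with $\mathsf{Relay}(e_i,e_{i+1})$ for $1\le i<L$, and ends with $\mathsf{Mark}$ or $\mathsf{Blank}$. We name its type by its first and last operations. Given the routing, different chains use disjoint coins and are independent.

The triple $(h_{e,b},c_{e,b},d_{e,b})$ is the *cell* of $e$ in position $b$. A cell $(h,c,d)$ has the coordinates
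$$\eta=\log h,\qquad \gamma=\log c,\qquad \delta=\log d-\eta\gamma .$$
These define a bijection from $\mathbb G^3$ to $\mathbb Z_q^3$. The cell is *marked* if $\delta=0$. Thus a query succeeds exactly when its cell in position $a$ is marked.

**Lemma 4.** *In $\mathsf{Relay}(e,e')$, let $(\eta,\gamma,\delta)$ be the coordinates of cell $b$ of $e$, and let $(\eta',\gamma',\delta')$ be those of cell $b\oplus\pi$ of $e'$. Then (1) and (2) are equivalent to*
$$\eta'=\eta+s_b,\qquad \gamma=\rho_b\gamma'+r_b,\qquad \delta=\rho_b\delta'.\tag{3}$$
*In particular, one of the two cells is marked if and only if the other is.*

*Proof.* The first two equations are the logarithms of (1) and of the first part of (2). Given these, the logarithm of the right side of the second part of (2) is
$$\rho_b(\eta'\gamma'+\delta'-s_b\gamma')+r_b\eta=\eta(\rho_b\gamma'+r_b)+\rho_b\delta'=\eta\gamma+\rho_b\delta'.$$
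The last assertion follows from $\rho_b\neq0$. ∎

### C. Verification of the Correctness Condition

Call a routing *bad* if $y=1$ and some chain has type $\mathsf{Query}$–$\mathsf{Blank}$. Call it *good* otherwise.

**Lemma 5.** *The routing is bad with probability at most $M2^{-\lambda}$.*

*Proof.* Let $y=1$ and fix a slot to which $\mathsf{Query}$ is applied. Let $v_1,v_2,\dots$ be the heads of the slots in its chain, and let $v_0$ be its tail. If $j<T$ and $x_{v_j}=0$, then $v_{j+1}=\varphi_{v_j,j,k}(v_{j-1})$. The vertices $v_0,\dots,v_j$ depend only on permutations with time index below $j$. Given them, $v_{j+1}$ is therefore uniform in $N(v_j)$.

Hence the heads form a simple random walk, stopped at the first party with input $1$. The chain ends with $\mathsf{Blank}$ only if this walk avoids all such parties for $T-1$ steps.

In a connected graph, the expected time for a simple random walk to reach a given neighbor of its starting vertex is at most $2|E|$ [18]. The expected time to reach any given vertex is thus at most $2|E|(n-1)\le n^3$. By Markov's inequality, a block of $2n^3$ steps misses that vertex with probability at most $1/2$, wherever the block starts. There are $\lambda$ blocks, and a union bound over at most $M$ chains completes the proof. ∎

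**Lemma 6.** *Some party outputs a value other than $y$ with probability at most $(M+n)2^{-\lambda}$.*

*Proof.* If $y=0$, every chain ends with $\mathsf{Blank}$, and each cell of its last slot is marked with probability $1/q$. By Lemma 4, each query succeeds with probability $1/q\le2^{-\lambda}$. There are at most $M$ queries.

Let $y=1$ and fix a good routing. A party with input $0$ begins at least $\lambda$ chains, and all of them end with $\mathsf{Mark}$. Let $\pi_1,\dots,\pi_{L-1}$ be the relay bits of one such chain. By Lemma 4, its query succeeds if $z=a\oplus\pi_1\oplus\dots\oplus\pi_{L-1}$. This has probability $1/2$, independently for different chains. The party therefore errs with probability at most $2^{-\lambda}$. Now apply Lemma 5 and a union bound over the parties. ∎

### D. Verification of the Security Condition

**The seeds.** The seed of a slot $e$ consists of the independent values
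$$z_e\leftarrow\{0,1\},\qquad \eta_{e,0},\eta_{e,1},\gamma_{e,0},\gamma_{e,1}\leftarrow\mathbb Z_q,\qquad \delta_e\leftarrow\mathbb Z_q^*.$$
It specifies both messages of $e$. Cell $b$ has coordinates $(\eta_{e,b},\gamma_{e,b},0)$ if $b=z_e$, and $(\eta_{e,b},\gamma_{e,b},\delta_e)$ otherwise. So every simulated slot has exactly one marked cell, whatever the inputs are. The seed of an edge is the list of the seeds of its $2\lambda T$ slots.

**The algorithm $\mathsf{Loc}$.** It takes the messages received by $v$ from the seeds. If $x_v=0$, it draws the permutations $\varphi_{v,j,k}$ uniformly. This determines the operations of $v$, whose coins it sets as follows.

- $\mathsf{Query}(e)$. If $y=0$, put $a=1-z_e$. If $y=1$, draw $a\leftarrow\{0,1\}$. Put $\alpha=\eta_{e,a}$, and record $h_{e,1-a}$ as a sample from $\mathbb G$.
- $\mathsf{Dummy}(e)$ and $\mathsf{Blank}(e)$. Record the group elements sent as samples from $\mathbb G$.
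- $\mathsf{Mark}(e)$. Put $z=z_e$ and $r=\gamma_{e,z}$. Record the other pair as a sample from $\mathbb G^2$.
- $\mathsf{Relay}(e,e')$. Put $\pi=z_e\oplus z_{e'}$. Draw $\rho_{z_e}\leftarrow\mathbb Z_q^*$ and put $\rho_{1-z_e}=\delta_e/\delta_{e'}$. For both values of $b$, put
$$s_b=\eta_{e',b\oplus\pi}-\eta_{e,b},\qquad r_b=\gamma_{e,b}-\rho_b\,\gamma_{e',b\oplus\pi}.\tag{4}$$

This runs in polynomial time and uses only the data allowed by Definition 2.

**The hybrids.** Fix $G$ and $x$. We compare four distributions of the tuple of all states.

- $H_0$ is the real distribution.
- $H_1$ modifies every chain $e_1,\dots,e_L$ that ends with $\mathsf{Blank}$. If the chain begins with $\mathsf{Query}$, put $w=1-a$. If it begins with $\mathsf{Dummy}$, draw an auxiliary bit $w$. Let $z=w\oplus\pi_1\oplus\dots\oplus\pi_{L-1}$. The answer on $e_L$ in position $z$ is now $(g^r,h_{e_L,z}^r)$ for a fresh $r\leftarrow\mathbb Z_q$. It is still recorded as a sample from $\mathbb G^2$, and the values $w,z,r$ are not added to any state.
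- $H_2$ modifies $H_1$. In $H_1$, exactly one pair in the last slot of each chain is still drawn uniformly from $\mathbb G^2$. In $H_2$, it is drawn subject to its cell being unmarked.
- $H_3$ is the distribution produced by $\mathsf{Loc}$.

In $H_1$ and $H_2$, all the other messages are computed by the protocol.

**Lemma 7.** *$H_0$ and $H_1$ are indistinguishable, and the statistical distance between $H_1$ and $H_2$ is at most $M/q$.*

*Proof.* By Assumption 1 and a hybrid argument, $M$ independent Diffie–Hellman triples are indistinguishable from $M$ independent uniform triples. Given such a list, draw the routing and assign a separate triple $(X,Y,Z)$ to each chain that ends with $\mathsf{Blank}$. Run all other chains as in the protocol.

For a chain with a triple, first draw its bits, including $w$. For either kind of first operation, the key $h_{e_1,w}$ is a direct sample from $\mathbb G$. Set it to $X$, and draw the remaining coins of the first operation and of the relays honestly. By (1), we have $h_{e_L,z}=Xg^{s}$, where $s$ is a known sum of relay coins. Set
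$$(c_{e_L,z},d_{e_L,z})=(Y,\;ZY^{s}),$$
draw the other pair uniformly, and compute the remaining answers by (2). Every state can now be written down, because none contains a logarithm of $X$, $Y$ or $Z$.

If the triple is uniform, the displayed pair is uniform and independent of all the other coins, as in $H_0$. If $Y=g^r$ and $Z=X^r$, the pair equals $(g^r,h_{e_L,z}^r)$, as in $H_1$. This proves the first assertion.

For any key, a uniform pair gives a marked cell with probability $1/q$. There are at most $M$ chains, which proves the second assertion. ∎

**Lemma 8.** *Conditioned on any good routing, $H_2$ and $H_3$ are identical.*

*Proof.* Given the routing, the chains are independent in both distributions. It suffices to compare the coins and messages of one chain $e_1,\dots,e_L$.

In $H_2$, the slot $e_L$ has exactly one marked cell. By Lemma 4, so does every $e_i$. The messages of $e_i$ thus determine a seed, whose marked position we denote by $z_i$. We show that these $L$ seeds are independent and uniform, and that the coins, given the seeds, are distributed as $\mathsf{Loc}$ prescribes.

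*Step 1: the bits.* We have $z_{i+1}=z_i\oplus\pi_i$. If the chain ends with $\mathsf{Blank}$, then $z_1=w$. If it ends with $\mathsf{Mark}$, then $z_L$ is the bit $z$ of that operation. In either case, one end of the sequence $(z_1,\dots,z_L)$ is a uniform bit independent of the $\pi_i$. Hence the sequence is uniform on $\{0,1\}^L$, and $\pi_i=z_i\oplus z_{i+1}$.

It remains to consider the bit $a$ when the chain begins with $\mathsf{Query}$.

- For type $\mathsf{Query}$–$\mathsf{Blank}$, we have $y=0$ because the routing is good, and $a=1-z_1$.
- For type $\mathsf{Query}$–$\mathsf{Mark}$, we have $y=1$ because some party applied $\mathsf{Mark}$, and $a$ is uniform and independent of $(z_1,\dots,z_L)$.

Both cases agree with $\mathsf{Loc}$.

*Step 2: the exponents.* Condition on all the bits. The cells of the chain form two *threads*, one of marked cells and one of unmarked cells. The two threads use disjoint, independent coins.

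Consider one thread. Write $(\eta_i,\gamma_i,\delta_i)$ for the coordinates of its cell in $e_i$, and $(s_i,r_i,\rho_i)$ for its coins in the $i$th relay. The following variables are mutually independent:

- $\eta_1$, which is uniform in $\mathbb Z_q$ whether the key is $g^\alpha$ or a direct sample;
- $\gamma_L$, which is uniform in $\mathbb Z_q$;
- $\delta_L$, which is $0$ on the marked thread and uniform in $\mathbb Z_q^*$ on the unmarked thread;
- $s_i,r_i\in\mathbb Z_q$ and $\rho_i\in\mathbb Z_q^*$ for $i<L$, which are uniform.

By (3),
$$\eta_{i+1}=\eta_i+s_i,\qquad \gamma_i=\rho_i\gamma_{i+1}+r_i,\qquad \delta_i=\rho_i\delta_{i+1}.$$

On the unmarked thread, these equations map the listed variables bijectively to
$$(\eta_i,\gamma_i,\delta_i)_{i\le L}\in(\mathbb Z_q\times\mathbb Z_q\times\mathbb Z_q^*)^L.$$
The inverse is given by $\rho_i=\delta_i/\delta_{i+1}$ and (4). On the marked thread, they map the listed variables bijectively to
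$$\big((\eta_i,\gamma_i)_{i\le L},\,(\rho_i)_{i<L}\big)\in\mathbb Z_q^{2L}\times(\mathbb Z_q^*)^{L-1},$$
with inverse given by (4).

Both images are therefore uniform, for every value of the bits. With Step 1, this shows that the seeds are independent and uniform. It also shows that the $\rho_i$ of the marked thread are uniform and independent of the seeds and the bits, and that all other relay coins are given by the formulas in $\mathsf{Loc}$.

Finally, the coin $\alpha$ of a $\mathsf{Query}$ equals $\eta_{e_1,a}$, and the coin $r$ of a $\mathsf{Mark}$ equals $\gamma_{e_L,z_L}$. Every remaining coin of the first and last operations is a group element that appears in a message. These also agree with $\mathsf{Loc}$. ∎

*Proof of Theorem 2.* The correctness condition is Lemma 6. The routing has the same distribution in $H_2$ and $H_3$. By Lemmas 5 and 8, their statistical distance is at most $M2^{-\lambda}$. With Lemma 7, this shows that $H_0$ and $H_3$ are indistinguishable, which is the security condition. Lemma 1 then gives adaptive security. ∎

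### E. An Example

Suppose that the adversary has corrupted two neighbors of a party $v$ with $x_v=0$, and only then corrupts $v$. The permutations drawn for $v$ may join two slots $e,e'$ whose messages the adversary has already seen. For illustration, take $q=11$ and the following unrelated seeds.

| Slot | Marked position | Marked cell $(\eta,\gamma,\delta)$ | Unmarked cell $(\eta,\gamma,\delta)$ |
|---|---|---|---|
| $e$ | $0$ | $(3,5,0)$ | $(7,2,4)$ |
| $e'$ | $1$ | $(9,1,0)$ | $(2,6,8)$ |

The simulator puts $\pi=1$. For the unmarked cells it obtains $s_1=6$, $\rho_1=4/8=6$ and $r_1=10$. The unmarked cell of $e'$ has $\log d=9$. So (2) gives $\log d_{e,1}=6(9-6\cdot6)+10\cdot7=7$ in $\mathbb Z_{11}$. This equals the value $7\cdot2+4$ already shown to the adversary.

For the marked cells, any $\rho_0\in\mathbb Z_{11}^*$ works. For instance, $\rho_0=2$ gives $s_0=6$ and $r_0=3$.

The simulator did not need to know where the chain through $e$ and $e'$ begins or ends.

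## IV. Computing Arbitrary Functions

Now let $V=[n]$, and let $f=(f_v)_{v\in[n]}$ be a deterministic polynomial-time function with inputs and outputs of public length.

A *public protocol* produces a transcript $\tau=(\tau_1,\dots,\tau_K)$ that is visible to everyone. The length $K$ and the speakers $p_1,\dots,p_K$ are fixed in advance. Party $p_i$ computes the bit $\tau_i$ from its input, its coins and the earlier bits. Each party computes its output from its input, its coins and $\tau$. We use the following known result.

**Theorem 9 ([15]–[17]).** *Under Assumption 1, $f$ has a polynomial-time public protocol $\Pi'$ and a stateful polynomial-time simulator $\mathcal S'$ for which the following experiments are indistinguishable, for all inputs $x$.*

- *The adversary receives the real transcript and outputs. It then adaptively requests the coins of any number of parties.*
- *The adversary receives $f(x)$ and a transcript that $\mathcal S'$ generated without any inputs or outputs. Each request for a party $v$ is answered by $\mathcal S'$, which is then given $(v,x_v,f_v(x))$.*

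This is adaptive semi-honest security over authenticated channels, without erasures. Under Assumption 1, ElGamal encryption is simulatable in the sense of [15]. This yields non-committing encryption and adaptively secure semi-honest oblivious transfer [15], [16]. The semi-honest protocol of [17] computes $f$ from these, and padding gives a fixed schedule.

**Theorem 10.** *Under Assumption 1, every deterministic polynomial-time function can be computed with adaptive topology-hiding security on the class of all connected graphs on $[n]$.*

*Proof.* The parties run $\Pi'$. To deliver $\tau_i$, they run the protocol of Theorem 2 with fresh coins, where $p_i$ has input $\tau_i$ and everyone else has input $0$.

The simulator first obtains a transcript $\tau$ from $\mathcal S'$. When $v$ is corrupted, it obtains the coins of $v$ in $\Pi'$ from $\mathcal S'$. For each $i$, it produces the state of $v$ in the $i$th call by running $\mathsf{Loc}$ with output $\tau_i$, and with input $\tau_i$ if $v=p_i$ and $0$ otherwise. Each call has its own seeds, drawn when first needed.

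We pass from the real experiment to the ideal one in three steps.

First, run $\Pi'$ on its own to determine $\tau$ and the outputs, and then run the $K$ calls on the inputs prescribed by $\tau$. With the same coins, this agrees with the real experiment unless one of these calls errs. By Lemma 6, that has negligible probability.

Second, fix the coins of $\Pi'$. The calls are then independent executions on fixed inputs. By Theorem 2 and a hybrid argument over the calls, all their states may be replaced by states produced by $\mathsf{Loc}$.

Third, the states in the calls are now generated efficiently from $\tau$ and $G$ alone. An adversary against $\Pi'$ that knows $G$ can therefore generate them itself and run $\mathcal A$, passing on its corruption requests. By Theorem 9, the transcript and coins of $\Pi'$ may be replaced by those from $\mathcal S'$, and the outputs by $f(x)$. Drawing the seeds only when they are needed does not change the distribution, and gives the ideal experiment. ∎

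## V. Conclusion

We have shown that, under DDH in a group with invertible sampling, topology-hiding computation on all connected graphs tolerates any number of adaptive semi-honest corruptions without erasures. The assumption is applied to the joint state of the whole network, so the order of corruptions plays no role in the reduction for OR. After this step, the edge transcripts are statistically close to independent, and each party can be explained from its own edges.

The proof uses the exact rerandomization available in a group of prime order. We do not know whether the same result follows from quadratic residuosity or from learning with errors, both of which suffice against static adversaries. It is also open whether the $\lambda$ parallel repetitions, which compensate for each query succeeding only about half the time, can be avoided.

## Appendix: From Uniform Samples to Random Bits

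Besides $\mathbb G$, the protocol samples from $\{0,1\}$, $\mathbb Z_q$, $\mathbb Z_q^*$ and sets of permutations. Each of these has an efficiently computable and invertible bijection with some $\mathbb Z_m$.

To sample from $\mathbb Z_m$, read an integer $W$ of $\lceil\log_2m\rceil+\lambda$ random bits and return $W\bmod m$. To explain a value $t$, choose $W$ uniformly among the integers of that length that are congruent to $t$. The real pair $(W,W\bmod m)$ is within statistical distance $2^{-\lambda}$ of the pair obtained by explaining a uniform $t$.

For $\mathbb G$, the corresponding property is part of Assumption 1. For the squares modulo a prime $p=2q+1$, sample $t\in\mathbb Z_p^*$ and return $t^2$. To explain a square $h$, choose one of its two roots $\pm h^{(p+1)/4}$ at random and explain that root.

The protocol takes polynomially many samples. Its joint state with actual random bits is therefore statistically close to the joint state analyzed above with every sample explained independently. Applying the same explanations at the end of $\mathsf{Loc}$ preserves both indistinguishability and edge-locality.
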